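\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Leb}{\mathcal{L}^d}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Sticky pressureless flow for almost every initial velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the pressureless Euler equations in dimension $d\ge2$, where sticky particle solutions can fail to exist even for continuous initial velocities. We prove that, for any absolutely continuous mass distribution, they exist globally in time for almost every initial velocity of finite energy. The result also covers the Gaussian potential flows with power law spectrum that are used in cosmology. The solutions satisfy the entropy inequality for every convex Lipschitz entropy, yet they are far from unique. They approximate every evolution which alternates free streaming with finitely many rounds of inelastic collisions, including the one with no collisions at all. The proof builds an infinite tree of exact collisions backward in time, using small amounts of mass to correct the aim of each cluster.
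\end{abstract}

\section{Introduction}
A gas whose particles move freely until they meet, and then stick together, is described by the pressureless Euler equations
\be\label{PE}
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho v)=0\\
\partial_t(\rho v)+\operatorname{div}(\rho v\otimes v)=0
\end{cases}
\ee
in $\R^d\times(0,\infty)$. With $d=3$, this is Zel'dovich's model for the formation of large scale structure in the universe \cite{Z}. In that application the initial velocity is a random Gaussian potential field. For hierarchical models it is H\"older continuous but not differentiable \cite{VDFN}.

On the line, solutions exist for general data \cite{BG,ERS}. They are unique under Oleinik's condition and a condition on the initial energy \cite{HW}. Hynd and Kim \cite{HK} recently proved such a uniqueness theorem through a Lagrangian flow equation. They also point out that in higher dimensions it is not known how to continue general solutions past collisions. We will solve the same flow equation in every dimension for almost every initial velocity, and show that uniqueness then fails on a macroscopic scale.

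\medskip
{\bf Initial value problem}. Throughout, $\rho_0$ is a Borel probability measure on $\R^d$ with finite second moment, and $v_0\in L^2(\rho_0;\R^d)$. We write $\E$ for expectation with respect to $\rho_0$. The flow equation, which is due to Dermoune \cite{D}, is
\be\label{flow}
\dot X(t)=\E[v_0\,|\,X(t)]\ \text{ for a.e. }t\ge0,\qquad X(0)=\operatorname{id}.
\ee
The following notion is that of Sever \cite{S} and of Bressan and Nguyen \cite{BN}.

\begin{defn}
A {\it sticky solution} is a Lipschitz map $X:[0,\infty)\to L^2(\rho_0;\R^d)$ which satisfies \eqref{flow} and has the following property. For all $y,z$ in a set of full $\rho_0$ measure, the paths $X(y,\cdot)$ and $X(z,\cdot)$ are continuous, and
$$
X(y,s)=X(z,s)\quad\Longrightarrow\quad X(y,t)=X(z,t)\ \text{ for all }t\ge s.
$$
\end{defn}

The associated Eulerian pair is given by $\rho_t=X(t)_\#\rho_0$ and $v(X(t),t)=\dot X(t)$. Time derivatives of piecewise linear paths are always taken from the right.

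\medskip
{\bf Two conditions}. We call a sticky solution {\it admissible} if it has two further properties. The first is the family of entropy inequalities of Bouchut \cite{B}:
\be\label{entropy}
\int_0^\infty\!\!\int S(v)\,(\partial_t\phi+v\cdot\nabla\phi)\,d\rho_t\,dt+\int S(v_0)\,\phi(\cdot,0)\,d\rho_0\ge0
\ee
for every convex Lipschitz $S:\R^d\to\R$ and every nonnegative $\phi\in C^1_c(\R^d\times[0,\infty))$. Affine choices of $S$ give the weak form of \eqref{PE}. The second is that the kinetic energy is nonincreasing and the initial velocity is attained strongly:
\be\label{energy}
t\mapsto\|\dot X(t)\|_{L^2(\rho_0)}\ \text{ is nonincreasing},\qquad \lim_{t\to0^+}\|\dot X(t)-v_0\|_{L^2(\rho_0)}=0.
\ee

\medskip
{\bf Collision schedules}. To measure the failure of uniqueness, we compare with a class of simple evolutions. Let
$$
L_t(y)=y+tv_0(y)
$$
be the free flow. A {\it schedule} consists of times $0=s_0<s_1<\dots<s_m<s_{m+1}=\infty$ and $\sigma$-algebras $\F_0\supset\F_1\supset\dots\supset\F_m$, with $\F_0$ the Borel sets, such that
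\be\label{schedule}
\E[L_{s_i}|\F_{i-1}]=\E[L_{s_i}|\F_i],\qquad i=1,\dots,m.
\ee
Its flow is $Y(t)=\E[L_t|\F_i]$ for $s_i\le t<s_{i+1}$. Thus at each time $s_i$, some groups of particles which occupy a common position merge. At all other times the particles pass through one another, so $Y$ need not give a solution of \eqref{PE}.

The case $m=0$ is collisionless streaming. The choice $\F_i=\sigma(Y(s_i))$ is the analogue of Brenier's transport-collapse scheme \cite{Br}. In the terminology of \cite{BD}, schedules are dissipative solutions which are discrete in time.

\medskip
{\bf Main result}. For $0<H<1$, let $G:\R^d\to\R^d$ be the continuous centered Gaussian field with covariance
\be\label{cov}
\EE[G(y)\otimes G(z)]=\int_{\R^d}(e^{ik\cdot y}-1)(e^{-ik\cdot z}-1)\,\Pi(k)\,\frac{dk}{|k|^{d+2H}}.
\ee
Here $\EE$ is the expectation over the field. We allow either $\Pi=I$, which gives fractional Brownian motion, or $\Pi=k\otimes k/|k|^2$, which gives a gradient field. When $d=3$, the second choice corresponds to a density spectrum $|k|^n$ with $n=-1-2H\in(-3,-1)$.

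\medskip
\noindent{\bf Main Theorem}. {\it Let $d\ge2$, let $\rho_0$ be absolutely continuous, and let $v_0=w+G$ with a deterministic $w\in L^2(\rho_0;\R^d)$. Assume one of the following.
\begin{enumerate}[(a)]
\item $0<H<1/d$, and $w$ is arbitrary.
\item $0<H<1$, $w$ is smooth, and $w$ is a gradient if $\Pi\ne I$.
\end{enumerate}
Then, with probability one, there are infinitely many admissible sticky solutions with initial conditions $\rho_0$ and $v_0$. Moreover, for every schedule with flow $Y$ and every $\eps>0$, one of them satisfies
\be\label{close}
\sup_{t\ge0}\|\dot X(t)-\dot Y(t)\|_{L^2(\rho_0)}\le\eps .
\ee
Their mass distributions $\rho_t$ are purely atomic for every $t>0$.}

\medskip
Since $w$ is arbitrary in case $(a)$, the conclusion holds for almost every $v_0\in L^2(\rho_0;\R^d)$ in the sense of prevalence \cite{HSY}. Some exceptional set is unavoidable by the counterexample of \cite{BN} recalled below.

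Estimate \eqref{close} shows how little stickiness determines. From the same data, one sticky solution stays close to collisionless streaming forever. Another does so until a prescribed rational time $T$, and at that instant loses nearly the fixed amount $\frac12\|v_0-\E[v_0|L_T]\|_{L^2(\rho_0)}^2>0$ of kinetic energy.

\medskip
{\bf Our contribution}. Bressan and Nguyen \cite{BN} found data with a smooth density and a continuous velocity which have no sticky solution, and other such data which have two. This disproved the existence claim in \cite{S}. Measure-valued solutions exist for general data \cite{CSW}, and convex integration produces weak solutions for some smooth densities \cite{CFGS}. Neither construction yields stickiness.

The closest earlier work is by Bianchini and Daneri \cite{BD}. They proved that a comeager set of data, in the weak topology of measures on phase space, has a unique sticky solution. For those data no collision ever occurs. They also approximated dissipative solutions by finite sticky systems, at the price of changing the data. Here the data are fixed, they are typical in the sense of measure, and almost every particle collides infinitely often. The answer to the uniqueness question is then the opposite one.

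Our proof rests on a deterministic property of the data, introduced in Definition \ref{def:crossing}. It says that, at certain small times, almost every freely moving particle shares its position with others whose velocities surround its own. A small portion of these others can then be merged with the particle to steer it in any direction. The main step, Proposition \ref{prop:focus}, uses this to make a cloud of particles collapse exactly onto a prescribed line. We repeat this step along a sequence of times tending to $0$.

Several ideas are borrowed. Building collision trees backward in time, with generic velocities that prevent unwanted meetings, appears in \cite{BN,BD}. Steps 2 and 3 of Proposition \ref{prop:finite} follow the approximation scheme of \cite{BD}. The iteration is in the spirit of convex integration by laminates \cite{MS}, since two lines which meet differ by a $d\times2$ matrix of rank at most one. Lemma \ref{lem:L2} is the Fourier method for occupation densities \cite{GH}.

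We do not treat smooth velocities or singular $\rho_0$. We also make no claim about dissipative solutions other than schedules and their limits.

\medskip
Section \ref{sec:prelim} introduces crossing times and two facts about conditional expectation. Section \ref{sec:finite} replaces a schedule by a finite sticky system, and Section \ref{sec:focus} contains the steering argument. These are combined in Section \ref{sec:lagr} to prove a deterministic version of the Main Theorem. Section \ref{sec:gauss} verifies its hypothesis for Gaussian data.

\section{Preliminaries}\label{sec:prelim}
Until Section \ref{sec:gauss}, the data $\rho_0$ and $v_0$ are deterministic and $d\ge2$. All sets are Borel, and we abbreviate $|A|=\rho_0(A)$.

\subsection{Lines}
A {\it line} is an affine map $\ell:\R\to\R^d$. We use the norm $\|\ell\|=|\ell(0)|+|\dot\ell|$, so that $|\ell(t)|\le\|\ell\|$ for $0\le t\le1$. The line $t\mapsto L_t(y)$ is denoted by $L(y)$.

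If $|C|>0$, a {\it schedule on $C$} is defined as in the introduction, with $\rho_0$ replaced by its normalized restriction to $C$. We write $L^i=\E[L|\F_i]$ for its lines and $V^i=\E[v_0|\F_i]$ for their velocities. Then \eqref{schedule} reads $L^{i-1}(s_i)=L^i(s_i)$.

A {\it finite sticky system} consists of finitely many point masses which move on lines, merge whenever they meet, and conserve momentum when they merge. At a collision, the new position and the new velocity are both mass averages of the old ones. Hence
\be\label{average}
\text{\it each cluster follows the mass average of the initial lines of its members.}
\ee

The next lemma is the only place where $d\ge2$ is used.

\begin{lem}\label{lem:avoid}
Let $\Z$ be a countable family of lines, $\ell$ a line, $s\in\R$ and $c\ne0$. For Lebesgue almost every $e\in\R^d$, the line $\ell+e$ never meets a line of $\Z$, and the line $t\mapsto\ell(t)+c(t-s)e$ meets no line of $\Z$ at a time $t\ne s$.
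\end{lem}
\begin{proof}
The excluded vectors have the form $\zeta(t)-\ell(t)$ or $(\zeta(t)-\ell(t))/(c(t-s))$ with $\zeta\in\Z$. They lie on countably many smooth curves.
\end{proof}

\subsection{Crossing times}
For $s>0$, let $(\rho^s_x)_{x\in\R^d}$ be the disintegration of $\rho_0$ with respect to $L_s$, and write $\E_s=\E[\,\cdot\,|L_s]$. The measure $\rho^s_x$ is concentrated on the {\it fiber} $\{L_s=x\}$. For a set $R$, define
$$
\mu^R_s(y)=\min_{|e|=1}\int_R\big(e\cdot(v_0(z)-v_0(y))\big)^+\,d\rho^s_{L_s(y)}(z).
$$
This is positive exactly when $v_0(y)$ is interior to the convex hull of the essential range of $v_0$ on the part of the fiber of $y$ which lies in $R$.

\begin{defn}\label{def:crossing}
A time $s>0$ is a {\it crossing time} if, for every set $R$, we have $\mu_s^R(y)>0$ for $\rho_0$ almost every $y\in R$.
\end{defn}

\begin{lem}\label{lem:atoms}
If $s$ is a crossing time, then almost every $\rho^s_x$ has no atoms. In particular, $\rho_0$ has no atoms.
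\end{lem}
\begin{proof}
For a ball $B$ with rational center and radius, the set
$$
R=\big\{y\in B:\ \rho^s_{L_s(y)}(\{y\})>\tfrac12\rho^s_{L_s(y)}(B)\big\}
$$
contains at most one point of each fiber. Thus $\mu^R_s=0$ almost everywhere on $R$, and so $|R|=0$. Any $y$ which is an atom of $\rho^s_{L_s(y)}$ belongs to one of these countably many sets.
\end{proof}

\subsection{Conditional expectation}
The first fact lets us replace weights by sets. It is a conditional form of the theorem of Dvoretzky, Wald and Wolfowitz \cite{DWW}, and we prove it by the method of \cite{L}.

\begin{lem}\label{lem:pure}
Let $s$ be a crossing time and $f_1,\dots,f_p\in L^1(\rho_0)$. Suppose $\theta_1,\dots,\theta_J\ge0$ and $\sum_j\theta_j\le1$. Then there are disjoint sets $C_1,\dots,C_J$ with $\E_s[\1_{C_j}f_k]=\E_s[\theta_jf_k]$ for all $j$ and $k$.
\end{lem}
\begin{proof}
Put $\theta_0=1-\sum_{j\ge1}\theta_j$. Consider all nonnegative $(\theta'_0,\dots,\theta'_J)$ which sum to one and satisfy $\E_s[\theta_j'f_k]=\E_s[\theta_jf_k]$. They form a convex weak-$*$ compact subset of $L^\infty$, which has an extreme point.

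If this point does not consist of indicator functions, two of its components exceed some $c>0$ on a set $B$ with $|B|>0$. By Lemma \ref{lem:atoms}, we can split $B$ into sets $B_0,\dots,B_p$ of equal conditional probability given $L_s$. Choose an $L_s$ measurable unit vector $(a_0,\dots,a_p)$ in the kernel of the $p\times(p+1)$ matrix $\big(\E_s[\1_{B_i}f_k]\big)$. Then $g=\sum_ia_i\1_{B_i}$ is nonzero, $|g|\le1$, and $\E_s[gf_k]=0$ for all $k$. Adding $\pm cg$ to one of the two components and subtracting it from the other contradicts extremality.
\end{proof}

The second fact says that a conditional mean can be restored after a small amount of mass is discarded.

\begin{lem}\label{lem:trim}
On any probability space, let $f$ be an integrable $\R^d$ valued function with $\E[f|\G]=0$. Suppose $0\le a_n\le1$ and $a_n\to1$ in probability. Then there are $\G\vee\sigma(f)$ measurable functions $0\le b_n\le1$ such that $b_n\to1$ in probability and $\E[a_nb_nf|\G]=0$.
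\end{lem}
\begin{proof}
Set $g=f/(1+|f|)$ and
$$
M=\E[f\otimes g|\G],\qquad M_n=\E[a_nf\otimes g|\G],\qquad D_n=\E[a_nf|\G].
$$
The matrices are symmetric and $0\le M_n\le M$. Also $M_n\to M$ and $D_n\to0$ in probability.

If $e$ is $\G$ measurable and $M_ne=0$, then $a_n\,e\cdot f=0$ and hence $e\cdot D_n=0$. So $D_n$ is in the range of $M_n$, and $e_n=M_n^+D_n$ solves $M_ne_n=D_n$. Here $M_n^+$ is the pseudoinverse. With probability tending to one we have $M_n\ge M/2$, and then $|e_n|\le2|M^+||D_n|$. Therefore $e_n\to0$ in probability, and
$$
b_n=\frac{1-e_n\cdot g}{1+|e_n|}\,\1_{\{|e_n|\le1\}}
$$
has the required properties.
\end{proof}

\section{Finite sticky systems}\label{sec:finite}
We now approximate a schedule by a finite sticky system. Later we will be able to steer only those particles which lie in certain sets $K_n$, and only by amounts $\delta_n$ that we do not control. The approximation therefore has to use $K_n$ alone and to be uniform there.

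\begin{prop}\label{prop:finite}
Fix a schedule on a set $C$ which contains no atom of $\rho_0$, a countable family of lines $\Z$, and $0<\eps<1$. Let $K_n\subset C$ satisfy $|C\setminus K_n|\to0$, and let $\delta_n>0$. For some $n$, there are disjoint sets $A_1,\dots,A_J\subset K_n$ of positive measure and paths $\gamma_1,\dots,\gamma_J$ with the following properties.
\begin{enumerate}[(i)]
\item $\sum_j|A_j|=(1-\eps)|C|$.
\item The masses $|A_j|$ moving on the paths $\gamma_j$ form a finite sticky system, whose collisions occur only at the times $s_1,\dots,s_m$.
\item For $y\in A_j$ and $0\le i\le m$, the line followed by $\gamma_j$ on $[s_i,s_{i+1})$ is within $\delta_n$ of $L^i(y)$.
\item No $\gamma_j$ meets a line of $\Z$ at any time $t\ge0$.
\end{enumerate}
If $m\ge1$ and $L^m$ is a constant line $\ell$, we can instead arrange that $(iv)$ holds for $t<s_m$ and that every $\gamma_j$ equals $\ell$ for $t\ge s_m$.
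\end{prop}
\begin{proof}
1. Let $a_n$ be the indicator of the set of $y\in K_n$ at which $\|L^i\|\le n$ and $L^{i-1}(s_i)=L^i(s_i)$ for all $i$. Then $a_n\to1$ in probability on $C$. For $i=1,\dots,m$ in turn, apply Lemma \ref{lem:trim} with $f=V^{i-1}-V^i$ and $\G=\F_i$, and replace $a_n$ by $a_nb_n$.

The factor introduced at step $i$ is $\F_{i-1}$ measurable, so it preserves the identities obtained at earlier steps. At the end, $\E[a_n(V^{i-1}-V^i)|\F_i]=0$ for all $i$. Summing gives
\be\label{trimmed}
\E[a_n(v_0-V^i)|\F_i]=0,\qquad i=0,\dots,m.
\ee
Fix $n$ with $\int_Ca_n\,d\rho_0\ge(1-\eps)|C|$. Let $a\le a_n$ be the constant multiple of $a_n$ for which equality holds.

2. Partition the space of lines into cubes of a small diameter $h$. Let $\mathcal P_i$ consist of the sets
$$
P=\{L^i\in Q_i,\ \dots,\ L^m\in Q_m\},\qquad Q_i,\dots,Q_m\text{ cubes},
$$
whose mass $\alpha_P=\int_Pa\,d\rho_0$ is positive. This is a finite subfamily of $\F_i$. Each $P'\in\mathcal P_{i-1}$ lies in exactly one $P\in\mathcal P_i$, and we call $P'$ a child of $P$.

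For $P\in\mathcal P_i$, put $V_P=\alpha_P^{-1}\int_Pav_0\,d\rho_0$. By \eqref{trimmed}, $V_P$ is also the weighted mean of $V^i$ on $P$, so $|V_P-V^i|\le h$ there. For $P\in\mathcal P_m$, let $\ell_P$ be the weighted mean of $L^m$ on $P$. For a child $P'$ of $P\in\mathcal P_i$, let $\ell_{P'}$ be the line with velocity $V_{P'}$ which meets $\ell_P$ at time $s_i$. Then
\be\label{balance}
\ell_{P'}(s_i)=\ell_P(s_i),\qquad \alpha_P=\sum_{P'}\alpha_{P'},\qquad \alpha_P\dot\ell_P=\sum_{P'}\alpha_{P'}\dot\ell_{P'},
\ee
where the sums run over the children of $P$.

Since $L^{i-1}(s_i)=L^i(s_i)$, downward induction on $i$ gives $\|\ell_P-L^i\|\le c_0h$ on $P\cap\{a>0\}$. The constant $c_0$ depends only on $d$ and the times of the schedule. Choose $h$ so that $c_0h\le\delta_n/2$.

3. It remains to remove unwanted meetings. Whenever a node of this forest has only one child, replace the child and its descendants by two copies, each with half the mass. Every node of level $i\ge1$ then has at least two children, and \eqref{balance} still holds.

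We perturb the lines from the roots downward. First translate each root, together with its descendants, so that it avoids $\Z$ and the roots already treated. In the last case of the proposition there is a single root, with line $\ell$, and we leave it unchanged.

Next, take a node of level $i\ge1$ whose line has been fixed. Choose distinct nonzero numbers $c_{P'}$, one for each child, with $\sum\alpha_{P'}c_{P'}=0$. Add $c_{P'}(t-s_i)e$ to the lines of $P'$ and of all its descendants. This preserves \eqref{balance}. By Lemma \ref{lem:avoid}, for almost every $e$ the children have distinct velocities and, before time $s_i$, avoid $\Z$ and every line fixed earlier. Take all these perturbations so small that no line moves by more than $\delta_n/2$ in total.

Now distinct nodes of level $i$ never meet during $[s_i,s_{i+1})$. Together with \eqref{balance}, this shows that following the line of a leaf and then those of its ancestors defines a finite sticky system. Each leaf is a copy of some $P\in\mathcal P_0$, and the copies of $P$ have total mass $\alpha_P\le|P\cap\{a>0\}|$. As there are no atoms, we can assign to the leaves disjoint subsets $A_j$ of the corresponding sets $P\cap\{a>0\}$, with the prescribed masses.
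\end{proof}

\section{Focusing}\label{sec:focus}
Let $0<s<t$. We say that a set $C$ of positive measure is {\it focused on the line $\ell$ at times $(s,t)$} if
\be\label{focused}
\E_s\big[\1_C(L_t-\ell(t))\big]=0\qquad\text{and}\qquad\E\big[\1_C(L_s-\ell(s))\big]=0.
\ee
In this case the mean of $L$ on $C$ is $\ell$. Moreover, the times $s,t$, the $\sigma$-algebra $\F_1=\sigma(L_s)$ and the trivial $\sigma$-algebra $\F_2$ form a schedule on $C$ with $L^2=\ell$. In words, suppose the particles of $C$ which coincide at time $s$ are merged. Then all of the resulting clusters arrive at $\ell(t)$ at time $t$, and they leave together along $\ell$.

\begin{prop}\label{prop:focus}
Let $s<t\le1$ be crossing times, $|C|>0$, $0<\eps<1$ and $\eta>0$. There are $\delta>0$ and $K\subset C$ with $|C\setminus K|\le\eta$ for which the following holds.

Suppose $A_1,\dots,A_J\subset K$ are disjoint sets of positive measure, and $\ell_1,\dots,\ell_J$ are lines with $\|L-\ell_j\|\le\delta$ on $A_j$. Then there are disjoint sets $C_1,\dots,C_J\subset C$ such that $C_j$ is focused on $\ell_j$ at times $(s,t)$ and
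$$
|C_j|=(1-\eps)|A_j|,\qquad |C_j\setminus A_j|\le\eps|C_j|.
$$
\end{prop}
\begin{proof}
1. Since $s$ and $t$ are crossing times, we can choose first $c>0$ and then $c'>0$ so small that the sets
$$
R=\{y\in C:\ \|L(y)\|\le1/c,\ \ \mu^C_s(y)\ge c\},\qquad K=\{y\in R:\ \mu^R_t(y)\ge c'\}
$$
satisfy $|C\setminus K|\le\eta$. Put $\lambda=\eps/3$, $\tau=t-s$ and $\kappa=2\delta/(\tau c)$. Choose $\delta>0$ so small that
\be\label{smalldelta}
\kappa\le\lambda,\qquad\lambda(\tau c'-\delta)>\delta+2\kappa(2/c+\delta).
\ee
In particular, $\delta\le\tau c/2$.

Fix one pair $A=A_j$, $\ell=\ell_j$. Let $\Theta$ be the convex set of functions $\theta=\1_A+\beta$ such that
\be\label{Theta}
0\le\beta\le\lambda\,\1_C\big(\E_t\1_A+\E_s\1_A+\E_s\E_t\1_A\big),\qquad\E_s\big[\theta\,(L_t-\ell(t))\big]=0.
\ee
In the next two steps we show that for each unit vector $e$ there is $\theta\in\Theta$ with
\be\label{goal}
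e\cdot\E\big[\theta\,(L_s-\ell(s))\big]>0.
\ee

2. We first add mass from the fibers at time $t$. Define
$$
\beta_1=\lambda\,\E_t[\1_A]\,\1_R\,\1_{\{e\cdot(L_s-\ell(s))>0\}},\qquad\theta_1=\1_A+\beta_1.
$$
If $y\in A$ and $L_t(z)=L_t(y)$, then
$$
L_s(z)-\ell(s)=L_s(y)-\ell(s)-\tau\big(v_0(z)-v_0(y)\big).
$$
Since $|L_s-\ell(s)|\le\delta$ and $\mu^R_t\ge c'$ on $A$, it follows that
\be\label{gain}
e\cdot\E\big[\beta_1(L_s-\ell(s))\big]=\lambda\,\E\Big[\1_A\,\E_t\big[\1_R\big(e\cdot(L_s-\ell(s))\big)^+\big]\Big]\ge\lambda(\tau c'-\delta)|A|.
\ee
Almost every point at which $\theta_1>0$ belongs to $R$ and has the same position at time $t$ as a point of $A$. Hence $|L_t-\ell(t)|\le\delta$ at such points. Also $\E\theta_1\le2|A|$.

3. We next add mass from the fibers at time $s$. Put
$$
f=L_t-\ell(t),\qquad D=-\E_s[\theta_1f],\qquad b=\kappa\,\E_s\theta_1.
$$
By step 2, $|D|\le\delta\,\E_s\theta_1$. Almost every fiber on which $b>0$ contains a point $y\in R$ with $|f(y)|\le\delta$. On this fiber, $f=f(y)+\tau(v_0-v_0(y))$. As $\mu^C_s(y)\ge c$, we obtain for every $L_s$ measurable $g\in L^2(\rho_0;\R^d)$
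\be\label{support}
b\,\E_s\big[\1_C(g\cdot f)^+\big]\ge b\,(\tau c-\delta)|g|\ge\delta\,\E_s[\theta_1]\,|g|\ge g\cdot D.
\ee

The set $\{\E_s[\beta f]:0\le\beta\le b\1_C\}$ is convex and weakly compact in the space of $L_s$ measurable $L^2$ functions. Its support function at $g$ is $\E[b\1_C(g\cdot f)^+]$. By \eqref{support} and the Hahn--Banach theorem, this set contains $D$. So there is $0\le\beta_2\le b\1_C$ with $\E_s[(\theta_1+\beta_2)f]=0$. Since $\kappa\le\lambda$, the function $\theta=\1_A+\beta_1+\beta_2$ belongs to $\Theta$.

Where $\beta_2>0$, the value of $L_s$ is also taken on $R$, so $|L_s-\ell(s)|\le2/c+\delta$. In addition, $\E\beta_2\le2\kappa|A|$. Combining these bounds with \eqref{gain} gives
$$
e\cdot\E\big[\theta(L_s-\ell(s))\big]\ge\Big(\lambda(\tau c'-\delta)-\delta-2\kappa(2/c+\delta)\Big)|A|.
$$
The right side is positive by \eqref{smalldelta}, which proves \eqref{goal}.

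4. The image of $\Theta$ under $\theta\mapsto\E[\theta(L_s-\ell(s))]$ is a convex subset of $\R^d$. By \eqref{goal}, it is not contained in any half-space $\{z:e\cdot z\le0\}$, so it contains the origin. We thus obtain, for each $j$, a function $\theta^{j}=\1_{A_j}+\beta^j$ which satisfies both identities in \eqref{focused}, with $\theta^j$ and $\ell_j$ in place of $\1_C$ and $\ell$.

The sets $A_j$ are disjoint, so \eqref{Theta} yields $\sum_j\theta^j\le1+\eps$ and $\E\beta^j\le\eps|A_j|$. Consequently, the weights
$$
\tilde\theta^j=(1-\eps)\frac{|A_j|}{\E\theta^j}\,\theta^j
$$
vanish outside $C$ and have sum at most one. They satisfy $\E\tilde\theta^j=(1-\eps)|A_j|$ and $\E[\tilde\theta^j\1_{A_j^c}]\le\eps\,\E\tilde\theta^j$.

Apply Lemma \ref{lem:pure} to these weights, using the functions $1$, $\1_C$, $\1_{A_1},\dots,\1_{A_J}$ and the components of $L_t$ and $L_s$. After removing null sets, the resulting $C_j$ have all of the asserted properties.
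\end{proof}

\section{Lagrangian flow}\label{sec:lagr}
The goal of this section is the following deterministic theorem.

\begin{thm}\label{thm:det}
Let $d\ge2$, and suppose $(\rho_0,v_0)$ has arbitrarily small crossing times. For every schedule with flow $Y$ and every $\eps>0$, there is an admissible sticky solution which satisfies \eqref{close} and for which $\rho_t$ is purely atomic for all $t>0$. There are infinitely many such solutions.
\end{thm}

We assume its hypothesis from now on. The first task is to construct the motion of most of the mass.

\begin{prop}\label{prop:cascade}
Fix a schedule on a set $C$ with flow $Y$, a countable family of lines $\Z$, and $0<\eps<1$. There are a set $C^*\subset C$ and continuous paths $X(y,\cdot):(0,\infty)\to\R^d$, for $y\in C^*$, with the following properties.
\begin{enumerate}[(i)]
\item For each $\tau>0$, the restrictions of these paths to $[\tau,\infty)$, weighted by $\rho_0$, form a finite sticky system.
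\item The line followed by $y$ at time $t$ is the mean of $L$ over the cluster $\{z\in C^*:X(z,t)=X(y,t)\}$. For almost every $y$, it converges to $L(y)$ as $t\to0^+$.
\item The paths meet no line of $\Z$ at a positive time.
\item There are $t_1\in(0,s_1)$ and $A\subset C^*$ with $|C\setminus A|\le\eps|C|$ such that $|\dot X(t)-\dot Y(t)|\le\eps$ on $A$ for all $t\ge t_1$.
\end{enumerate}
\end{prop}
\begin{proof}
1. Choose crossing times $t_1>r_1>t_2>r_2>\cdots$ which tend to $0$, with $t_1<\min\{1,s_1\}$. Put $t_0=\infty$ and $\eps_k=2^{-k-2}\eps$. Given a set $B$ with a schedule whose collision times exceed $t_k$, we define an operation of order $k$ as follows.

Apply Proposition \ref{prop:focus} to $B$, with the times $(r_k,t_k)$, the parameter $\eps_k$ and $\eta=1/n$. This gives sets $K_n$ and numbers $\delta_n$, and we may assume $\delta_n\le\eps_k$. Then apply Proposition \ref{prop:finite} with the parameter $\eps_k$, avoiding $\Z$ and all lines used in previous operations. This gives sets $A_j$ and paths $\gamma_j$.

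Let $\ell_j$ be the initial line of $\gamma_j$, so that $\|L-\ell_j\|\le\delta_n$ on $A_j$. Proposition \ref{prop:focus} now provides disjoint sets $C_j\subset B$, focused on $\ell_j$ at times $(r_k,t_k)$, with
\be\label{masses}
|C_j|=(1-\eps_k)|A_j|,\qquad\sum_j|C_j|=(1-\eps_k)^2|B|,\qquad|C_j\setminus A_j|\le\eps_k|C_j|.
\ee
We call the sets $C_j$ {\it cells of generation $k$}, and we call $\ell_j$ the line of $C_j$. Points of $C_j$ are assigned the path $\gamma_j$ during $[t_k,t_{k-1})$.

Begin with the operation of order $1$ on $C$ and the given schedule. Suppose generation $k$ has been defined. Each of its cells $B$ is focused on its line $\ell_B$, and hence carries a schedule with collision times $r_k,t_k$ and final line $\ell_B$. Perform the operation of order $k+1$ on these cells one after another, using the last case of Proposition \ref{prop:finite}. The paths obtained from $B$ all join $\ell_B$ at time $t_k$.

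2. Let $C^*$ be the set of points which belong to a cell of every generation. Each $y\in C^*$ has been assigned a continuous path $X(y,\cdot)$ on $(0,\infty)$, and $(iii)$ holds.

Consider two distinct clusters which are present at a time $t\in[t_k,t_{k-1})$. If they come from the same operation, their positions differ by Proposition \ref{prop:finite}$(ii)$. Otherwise, the one constructed later avoids the lines of the other. So clusters meet only when they merge.

Let $B$ be a cell of generation $k$. The cells $C_j$ obtained from $B$ have masses proportional to $|A_j|$, and the mean of $L$ on $C_j$ is $\ell_j$. By \eqref{average}, the mean of $L$ on their union is $\ell_B$. Iterating this and using \eqref{masses} and dominated convergence, we find
$$
|B\cap C^*|=|B|\prod_{i>k}(1-\eps_i)^2,\qquad\frac1{|B\cap C^*|}\int_{B\cap C^*}L\,d\rho_0=\ell_B.
$$
The product is the same for all cells of generation $k$. The masses that remain in $C^*$ are therefore in the proportions required by each of the finite sticky systems. This proves $(i)$ and, by \eqref{average}, the first assertion of $(ii)$.

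3. As $t$ decreases to $0$, the partitions of $C^*$ into clusters form an increasing sequence of finite partitions. By the martingale convergence theorem, the line followed by $y$ converges for almost every $y$. At time $t_k$, \eqref{masses} shows that this line is within $\eps_k$ of $L(y)$, except on a set of measure at most $\eps_k$. So the limit is $L(y)$.

Finally, let $A$ be the union of the sets $A_j\cap C_j\cap C^*$ from the first generation. Then
$$
|C\setminus A|\le\Big(\eps_1+2\sum_{k\ge1}\eps_k\Big)|C|\le\eps|C|,
$$
and $(iv)$ follows from Proposition \ref{prop:finite}$(iii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
1. Apply Proposition \ref{prop:cascade} to $\R^d$ and the given schedule, with a small parameter $\eps'$. If the complement of $C^*$ has positive measure, apply the proposition to it, with the parameter $1/2$ and the schedule with $m=0$. Take for $\Z$ the countably many lines used so far. Continuing in this way, we cover almost all of $\R^d$ by countably many disjoint sets $C^*$. Paths from different sets never meet at a positive time.

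By part $(ii)$ of the proposition, $X(y,t)\to y$ and $\dot X(y,t)\to v_0(y)$ as $t\to0^+$, for almost every $y$. We set $X(y,0)=y$. For $t>0$, the map $X(t)$ takes countably many values, and its level sets are the clusters. Hence $\rho_t$ is purely atomic, and
$$
\dot X(t)=\E[v_0|X(t)]\qquad\text{for every }t>0.
$$
In particular $\|\dot X(t)\|_{L^2(\rho_0)}\le\|v_0\|_{L^2(\rho_0)}$, so $X$ is Lipschitz and is a sticky solution.

2. The $\sigma$-algebras $\sigma(X(t))$ decrease in $t$, so the kinetic energy is nonincreasing. The squared norms of all conditional expectations of $v_0$ form a uniformly integrable family. Thus $\dot X(t)\to v_0$ in $L^2(\rho_0)$, and \eqref{energy} holds.

Let $S$ and $\phi$ be as in \eqref{entropy}. On each set $C^*$ there are finitely many collisions after any time $\tau>0$. Applying Jensen's inequality at each of them gives
$$
\int_\tau^\infty\!\!\int_{C^*}S(\dot X)\,\frac{d}{dt}\phi(X(t),t)\,d\rho_0\,dt+\int_{C^*}S(\dot X(\tau))\,\phi(X(\tau),\tau)\,d\rho_0\ge0.
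$$
Summing over the sets $C^*$ and letting $\tau\to0$ yields \eqref{entropy}.

3. Let $t_1$ and $A$ come from the first application of Proposition \ref{prop:cascade}. For $t\ge t_1$ we have $|\dot X(t)-\dot Y(t)|\le\eps'$ on $A$, and $|A^c|\le\eps'$. Both $\dot X(t)$ and $\dot Y(t)$ are conditional expectations of $v_0$. By uniform integrability,
$$
\sup_{t\ge t_1}\|\dot X(t)-\dot Y(t)\|_{L^2(\rho_0)}\le\eps
$$
once $\eps'$ is small enough. For $t<t_1$ we have $\dot Y(t)=\dot Y(t_1)=v_0$, and $\sigma(X(t))$ contains $\sigma(X(t_1))$. Therefore
$$
\|\dot X(t)-v_0\|_{L^2(\rho_0)}\le\|\dot X(t_1)-v_0\|_{L^2(\rho_0)}\le\eps.
$$
This proves \eqref{close}.

The left side of \eqref{close} is positive for each of these solutions. Otherwise $X(t)=L_t$ and $\dot X(t)=v_0$ for small $t>0$. Then $y=X(t)-t\dot X(t)$ would take only countably many values, contrary to Lemma \ref{lem:atoms}. Letting $\eps\to0$ thus produces infinitely many different solutions.
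\end{proof}

\section{Gaussian initial velocities}\label{sec:gauss}
It remains to show that the data of the Main Theorem have crossing times. We write $\Leb$ for Lebesgue measure. For a unit vector $e$, let
$$
\Gamma_e=\{h\in\R^d:\ e\cdot h>|h|/2\}.
$$
Fix a finite set $\mathcal E$ of unit vectors such that every unit vector makes an angle of at most $\pi/6$ with one of them.

\begin{lem}\label{lem:cone}
Suppose $\rho_0\ll\Leb$ and $s$ is not a crossing time. Then there are $e\in\mathcal E$ and a bounded set $A$ with $\Leb(A)>0$, on which $L_s$ is bounded, such that
\be\label{singular}
(L_s)_\#\Leb|_{A\cap Q}\ \perp\ (L_s)_\#\Leb|_{A\cap Q'}\qquad\text{whenever }Q'-Q\subset\Gamma_e.
\ee
\end{lem}
\begin{proof}
There is a set $R$ such that $\mu^R_s=0$ on a subset of $R$ of positive measure. On the fiber of $y$ we have $v_0(z)-v_0(y)=-(z-y)/s$. So if $\mu^R_s(y)=0$, the restriction of $\rho^s_{L_s(y)}$ to $R$ vanishes on an open half-space whose boundary contains $y$. This half-space contains $y+\Gamma_e$ for some $e\in\mathcal E$. Hence one of the sets
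$$
R_e=\big\{y\in R:\ \rho^s_{L_s(y)}\big(R\cap(y+\Gamma_e)\big)=0\big\}
$$
has positive measure. Choose a bounded $A\subset R_e$ of positive measure on which $L_s$ is bounded and the density of $\rho_0$ is positive.

If $Q'-Q\subset\Gamma_e$, the set $\{x:\rho^s_x(A\cap Q')=0\}$ contains $L_s(A\cap Q)$ and is null for $(L_s)_\#\rho_0|_{A\cap Q'}$. Since $\rho_0$ and $\Leb$ are equivalent on $A$, this gives \eqref{singular}.
\end{proof}

The field $G$ has stationary increments, and $r^{-H}G(r\,\cdot)$ has the same law as $G$ for every $r>0$. The covariance of $G(y+h)-G(y)$ is
$$
\Sigma(h)=\int|e^{ik\cdot h}-1|^2\,\Pi(k)\,|k|^{-d-2H}\,dk.
$$
For both choices of $\Pi$, this matrix is continuous in $h$, homogeneous of degree $2H$, and positive definite for $h\ne0$. In particular, $G\in L^2(\rho_0;\R^d)$ almost surely, and $\det\Sigma(h)\ge c|h|^{2dH}$ for some $c>0$.

\begin{lem}\label{lem:L2}
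Let $\psi:\R^d\to\R^d$ be a deterministic Borel map. For a bounded set $Q$, put $\nu_Q=(\psi+G)_\#\Leb|_Q$. Almost surely $\nu_Q$ has a density in $L^2(\R^d)$, and
$$
\EE\|\nu_Q\|_{L^2}^2\le c_1\int_Q\!\int_Q|y-z|^{-dH}\,dy\,dz
$$
with $c_1$ independent of $\psi$ and $Q$. If $\psi=0$ and $Q,Q'$ are balls, then $\EE\int\nu_Q\nu_{Q'}\,dx>0$.
\end{lem}
\begin{proof}
The Fourier transforms satisfy
$$
\EE\big[\hat\nu_Q(\xi)\overline{\hat\nu_{Q'}(\xi)}\big]=\int_Q\!\int_{Q'}e^{-i\xi\cdot(\psi(y)-\psi(z))}\,e^{-\frac12\xi\cdot\Sigma(y-z)\xi}\,dz\,dy .
$$
Take $Q'=Q$, bound the oscillating factor by one, and integrate in $\xi$. Plancherel's theorem gives the first assertion, and the double integral is finite because $H<1$. For $\psi=0$, the same computation gives
$$
\EE\int\nu_Q\nu_{Q'}\,dx=(2\pi)^{-d/2}\int_Q\!\int_{Q'}\det\Sigma(y-z)^{-1/2}\,dz\,dy>0.\qedhere
$$
\end{proof}

\begin{proof}[Proof of the Main Theorem]
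By Theorem \ref{thm:det}, it suffices to show that each fixed $s>0$ is almost surely a crossing time. All positive rational numbers are then crossing times with probability one.

Fix a Borel representative of $w$ on $\R^d$, and write
$$
F=L_s/s=\psi+G,\qquad\psi(y)=y/s+w(y).
$$
Property \eqref{singular} is unchanged if $L_s$ is replaced by $F$. We will show that almost surely there is no pair $A,e$ as in Lemma \ref{lem:cone}.

1. Consider case $(a)$. Fix $e\in\mathcal E$ and $N\in\mathbb N$. For $r=2^{-n}$, take a grid of cubes of side $r$ with one axis parallel to $e$. Let $Z_r=\sum_Q\|\nu_Q\|^2_{L^2}$, where the sum is over the cubes which meet the ball $B(0,N)$. By Lemma \ref{lem:L2},
$$
\EE[r^{1-d}Z_r]=O\big(r^{1-d}\cdot r^{-d}\cdot r^{2d-dH}\big)=O(r^{1-dH}).
$$
As $dH<1$, this is summable in $n$. So almost surely $r^{1-d}Z_r\to0$ for all $e$ and $N$.

Suppose that on this event some $A\subset B(0,N)$ and $e$ are as in Lemma \ref{lem:cone}. Let $S_Q$ be the set where the density of $F_\#\Leb|_{A\cap Q}$ is positive. Up to null sets, all of the $S_Q$ lie in one fixed ball.

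Two cubes in the same column parallel to $e$, whose indices differ by at least $d+1$, satisfy $Q'-Q\subset\Gamma_e$ when suitably ordered. By \eqref{singular}, almost every point therefore belongs to at most $d+1$ of the sets $S_Q$ from each column. There are $O(r^{1-d})$ columns, so $\sum_Q\Leb(S_Q)=O(r^{1-d})$. The Cauchy--Schwarz inequality now gives
$$
\Leb(A)\le\sum_Q\int_{S_Q}\nu_Q\,dx\le\Big(\sum_Q\Leb(S_Q)\Big)^{1/2}Z_r^{1/2}\longrightarrow0.
$$
This contradicts $\Leb(A)>0$.

2. Consider case $(b)$. Fix $e\in\mathcal E$ and let $B^\pm=B(\pm2e,1/2)$, so that $B^+-B^-\subset\Gamma_e$. For a continuous $f:\R^d\to\R^d$, let $O(f)$ be the total mass of the minimum of the two measures $f_\#\Leb|_{B^-}$ and $f_\#\Leb|_{B^+}$. The function $O$ is bounded and upper semicontinuous under locally uniform convergence, and hence Borel. Write
$$
f_{y,r}(h)=r^{-H}\big(f(y+rh)-f(y)\big).
$$
If $A$ and $e$ satisfy \eqref{singular}, then
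$$
O(F_{y,r})\le r^{-d}\,\Leb\big(B(y,3r)\setminus A\big),
$$
and the right side tends to $0$ with $r$ at every density point $y$ of $A$. It is therefore enough to prove that almost surely
\be\label{overlap}
\limsup_{n\to\infty}O(F_{y,2^{-n}})>0\qquad\text{for Lebesgue almost every }y.
\ee

3. We first prove \eqref{overlap} with $G$ in place of $F$. The map $f\mapsto2^Hf(\cdot/2)$ preserves the law of $G$. By \eqref{cov}, the covariance of $G(h)$ and $2^{nH}G(2^{-n}h')$ is bounded by a constant times
$$
2^{nH}\int\min\{1,|k|\}\,\min\{1,2^{-n}|k|\}\,|k|^{-d-2H}\,dk=O\big(n\,2^{-n\min\{H,1-H\}}\big).
$$
A Gaussian system whose correlations tend to zero is mixing \cite[Chapter 14]{CFS}.

For fixed $y$, the field $G_{y,1}$ has the law of $G$. By Birkhoff's ergodic theorem, the Ces\`aro means of $O(G_{y,2^{-n}})$ converge almost surely to $\EE\,O(G)$. This number is positive by the last assertion of Lemma \ref{lem:L2}. Fubini's theorem then gives \eqref{overlap} for $G$.

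4. On any ball, $\psi$ agrees with some $\tilde\psi\in C_c^\infty(\R^d;\R^d)$. If $\Pi\ne I$, we can take $\tilde\psi$ to be the gradient of a compactly supported function. In either case its Fourier transform $\Psi$ satisfies $\Pi\Psi=\Psi$ and $\int|\Psi|^2|k|^{d+2H}dk<\infty$. Thus $\tilde\psi-\tilde\psi(0)$ belongs to the Cameron--Martin space of $G$.

By the Cameron--Martin theorem \cite[Chapter 2]{Bo}, the laws of $G+\tilde\psi-\tilde\psi(0)$ and $G$ are equivalent. Property \eqref{overlap} is local and is unaffected by adding a constant to the field. It therefore holds almost surely for $F$ on every ball, which completes the proof.
\end{proof}

\end{document}
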